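# An elliptic proof of Ni's theorem on ancient solutions to Kähler-Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ni's theorem that a non-flat ancient solution to Kähler-Ricci flow with bounded nonnegative bisectional curvature has asymptotic volume ratio zero. The argument takes place on a single time slice. Cao's Harnack inequality and the maximum principle give a gradient estimate for the resolvent of the scalar curvature, and an integration by parts shows that this estimate is incompatible with maximum volume growth. No reduced distance, soliton or compactness theorem is needed.

## §0 Introduction

A solution to the Kähler-Ricci flow

$$\frac{\partial}{\partial t}g_{\alpha\bar\beta}=-R_{\alpha\bar\beta}\tag{0.1}$$

is called ancient if it is defined for $t\in(-\infty,0]$. Such solutions model singularities, and Hamilton [H] studied them through their geometry at infinity. For a complete connected manifold of real dimension $n$ with $\mathrm{Ric}\ge0$, the asymptotic volume ratio is

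$$\mathcal V(g)=\lim_{s\to\infty}\frac{\mathrm{Vol}\,B_o(s)}{\omega_ns^n},$$

where $\omega_n$ is the volume of the Euclidean unit ball. Perelman [P, 11.4] showed that $\mathcal V$ vanishes on non-flat ancient solutions with bounded nonnegative curvature operator. Ni [N1, Theorem 2] proved the Kähler analogue, which contains a conjecture of H.-D. Cao on steady solitons.

**Theorem 1 (Ni).** *Let $(M^m,g(t))$, $m=\dim_{\mathbb C}M$, be a complete non-flat ancient solution to (0.1) whose bisectional curvature is nonnegative and bounded on compact time intervals. Then $\mathcal V(g(t))=0$ for every $t$.*

Ni's proof blows the solution down to a non-flat gradient shrinking soliton, bounds the scalar curvature of that soliton from below, and applies the structure theory of [NT2]. Carrillo and Ni [CN, §2] replaced the last step by a direct volume estimate for shrinking solitons, which gives the shortest earlier proof known to us. The same scheme appears in [MZ] and, with Bamler's tangent flows, in the recent work [DWZ]. In each case much of the work lies in producing the soliton. In Perelman's construction this takes the reduced distance and its estimates, the monotonicity of the reduced volume, a compactness theorem for flows, and the regularity and non-flatness of the limit.

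The proof below avoids all of this. We use Riemannian conventions: $n=2m$, $\Delta$ is the Laplace-Beltrami operator and $R$ is the Riemannian scalar curvature. Cao's trace Harnack inequality [C1, C2] states that a complete solution to (0.1) on $[t_1,t_2]$ with bounded nonnegative bisectional curvature satisfies

$$\partial_tR+\langle\nabla R,X\rangle+\mathrm{Ric}(X,X)+\frac R{t-t_1}\ge0$$

for $t>t_1$ and all real tangent vectors $X$. We have $2\partial_tR=\Delta R+2|\mathrm{Ric}|^2$. Letting $t_1\to-\infty$, we see that every time slice in Theorem 1 satisfies

$$Z(X):=\Delta R+2|\mathrm{Ric}|^2+2\langle\nabla R,X\rangle+2\,\mathrm{Ric}(X,X)\ge0\quad\text{for all }X.\tag{0.2}$$

This is a condition on one metric, and it is enough for the conclusion.

**Theorem 2.** *Let $(M^m,g)$ be a complete Kähler manifold with bounded nonnegative bisectional curvature satisfying (0.2). If $\mathcal V(g)>0$, then $g$ is flat.*

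Let $P_t$ be the heat semigroup of the fixed metric $g$. For $\lambda>0$ put $w_\lambda=\int_0^\infty e^{-\lambda t}P_tR\,dt$. This function is smooth and nonincreasing in $\lambda$, and

$$\Delta w_\lambda=\lambda w_\lambda-R,\qquad 0\le w_\lambda\le\lambda^{-1}\sup R.\tag{0.3}$$

The main step is the following estimate, which needs no volume assumption.

**Theorem 3.** *Let $(M^m,g)$ be a complete Kähler manifold with bounded nonnegative bisectional curvature satisfying (0.2). Then for every $\lambda>0$,*

$$|\nabla w_\lambda|^2+R\le\lambda(1+w_\lambda)^2.\tag{0.4}$$

Theorem 2 follows by comparing growth rates. If $R(o)>0$, then (0.4) forces $w_\lambda(o)\to\infty$ as $\lambda\to0$. If also $\mathcal V(g)>0$, we show that the term $R$ in (0.3) is then negligible at the scale $\lambda^{-1/2}$. This makes $w_\lambda(o)$ grow faster than every power of $\lambda^{-1}$, contrary to (0.3).

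Several ingredients have a history.

- The function $-w_\lambda$ is an approximate Ricci potential. For an exact potential $u$, the quantity $|\nabla u|^2+R$ is constant on steady solitons [H], and it was estimated along the flow by Chow [Ch] and by Ni and Tam [NT1, Theorem 1.3]. This is the closest precedent for Theorem 3.
- Proposition 1.1 uses the Bochner formula of Mok, Siu and Yau [MSY]. It is a resolvent version of the heat deformation of $(1,1)$-forms in [N2, NT3].
- Lemma 2.1 is a standard estimate of Cheeger and Colding [CC]. We include a proof.
- Identity (2.8) is of Pohozaev-Schoen type [S]. We use it to prove a weak form of curvature decay. Much stronger decay results are known, by Liu [L] and Xu [X], but they are not used here.

As far as we know, (0.4) and the resulting proof of Theorem 1 are new. We do not reprove the classification of shrinking solitons in [N1].

Besides (0.2) and basic elliptic and parabolic theory, we use only the following facts about complete noncompact manifolds with $\mathrm{Ric}\ge0$.

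- Volume comparison: $\mathcal V\omega_ns^n\le\mathrm{Vol}\,B_x(s)\le\omega_ns^n$.
- Laplacian comparison: the distance $d_x$ from $x$ satisfies $\Delta d_x\le(n-1)/d_x$ in the sense of distributions.
- The gradient estimate [CY]: $|\nabla u|(x)\le C(n)s^{-1}\sup|u|$ for $u$ harmonic on $B_x(s)$.
- The Poincaré inequality [LS]: $\int u^2\le C(n)s^2\int|\nabla u|^2$ for $u\in W_0^{1,2}(B_x(s))$.

## §1 Proof of Theorem 3

Fix $o\in M$ and write $B(s)=B_o(s)$. Call a function or tensor $f$ *tempered* if $\int_{B(s)}|f|^2$ grows at most polynomially in $s$.

**Lemma 1.1.** *Let $z$ be continuous and tempered. Suppose that on the set $\{z>0\}$ it is smooth and satisfies $\Delta z\ge\lambda z$, where $\lambda>0$. Then $z\le0$.*

*Proof.* Let $y=(z-\epsilon)_+$ with $\epsilon>0$. For a Lipschitz cutoff $\varphi$,

$$\lambda\int\varphi^2y^2\le\int\varphi^2y\,\Delta z=-\int\varphi^2|\nabla y|^2-2\int\varphi y\langle\nabla\varphi,\nabla y\rangle\le\int|\nabla\varphi|^2y^2.$$

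Hence $\int_{B(s+2/\sqrt\lambda)}y^2\ge4\int_{B(s)}y^2$ for all $s$. Since $y$ is tempered, $y=0$. Now let $\epsilon\to0$. ∎

Fix $\lambda$ and write $w=w_\lambda$. Both $w$ and $\Delta w$ are bounded. Integrating by parts, and using Bochner's formula with $\mathrm{Ric}\ge0$ for the second inequality, we get

$$\int\varphi^2|\nabla w|^2\le C\int\big(\varphi^2|w\Delta w|+|\nabla\varphi|^2w^2\big),\qquad\int\varphi^2|\nabla^2w|^2\le C\int\big(\varphi^2(\Delta w)^2+|\nabla\varphi|^2|\nabla w|^2\big).$$

So $\nabla w$ and $\nabla^2w$ are tempered.

For a function $u$, let

$$Hu=\tfrac12\big(\nabla^2u+\nabla^2u(J\cdot,J\cdot)\big)$$

be the orthogonal projection of its Hessian onto the $J$-invariant tensors. Its trace is $\Delta u$. Call a $J$-invariant symmetric tensor $A$ *closed* if its associated $(1,1)$-form is closed, that is, if $\nabla_\gamma A_{\alpha\bar\beta}=\nabla_\alpha A_{\gamma\bar\beta}$. The tensors $g$, $\mathrm{Ric}$ and $Hu$ are closed. Contracting this identity gives

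$$\operatorname{div}A=\tfrac12\nabla\operatorname{tr}A.\tag{1.1}$$

Differentiating it and commuting derivatives gives the Bochner formula

$$\langle A,\Delta A\rangle=\langle A,\nabla^2\operatorname{tr}A\rangle+2\sum_{\alpha,\beta}R_{\alpha\bar\alpha\beta\bar\beta}(a_\alpha-a_\beta)^2\ge\langle A,\nabla^2\operatorname{tr}A\rangle,\tag{1.2}$$

in a unitary frame with $A_{\alpha\bar\beta}=a_\alpha\delta_{\alpha\beta}$. Also $|\mathrm{Ric}|\le R/\sqrt2$, because the eigenvalues of $\mathrm{Ric}$ are nonnegative and occur in pairs.

**Proposition 1.1.** *The tensor $\eta=\mathrm{Ric}+Hw$ satisfies $|\eta|\le\lambda w/\sqrt2$.*

*Proof.* The tensor $\eta$ is closed, and $\operatorname{tr}\eta=\lambda w$ by (0.3). So (1.2) gives

$$\langle\eta,\Delta\eta\rangle\ge\lambda\langle\eta,Hw\rangle=\lambda\langle\eta,\eta-\mathrm{Ric}\rangle.$$

By Kato's inequality, $\Delta|\eta|\ge\lambda|\eta|-\lambda R/\sqrt2$ wherever $\eta\ne0$. Thus the tempered function $z=|\eta|-\lambda w/\sqrt2$ satisfies $\Delta z\ge\lambda z$ on $\{z>0\}$. Apply Lemma 1.1. ∎

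*Proof of Theorem 3.* Put $q=(|\nabla w|^2+R)^{1/2}$ and $S=\nabla^2w+\mathrm{Ric}$. We compute at points where $q>0$.

Since $\mathrm{Ric}$ is $J$-invariant, $\langle S,\mathrm{Ric}\rangle=\langle\eta,\mathrm{Ric}\rangle$. Hence $|\nabla^2w|^2=|S|^2-2\langle\eta,\mathrm{Ric}\rangle+|\mathrm{Ric}|^2$. Bochner's formula and (0.3) now give

$$\Delta q^2=2|S|^2+Z(-\nabla w)+2\lambda|\nabla w|^2-4\langle\eta,\mathrm{Ric}\rangle.\tag{1.3}$$

Next, $\nabla q^2=2S(\nabla w)+\nabla R-2\,\mathrm{Ric}(\nabla w)$. So for any vector $Y$, (0.2) yields

$$\begin{aligned}0\le Z(Y-\nabla w)&=Z(-\nabla w)+2\langle\nabla q^2,Y\rangle-4S(\nabla w,Y)+2\,\mathrm{Ric}(Y,Y)\\&\le Z(-\nabla w)+2\langle\nabla q^2,Y\rangle+2|S|^2+2q^2|Y|^2.\end{aligned}$$

Here we used $-4S(\nabla w,Y)\le2|S|^2+2|\nabla w|^2|Y|^2$ and $\mathrm{Ric}\le Rg$. The choice $Y=-\nabla q/q$ gives

$$2|S|^2+Z(-\nabla w)\ge2|\nabla q|^2.$$

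By Proposition 1.1, $2\langle\eta,\mathrm{Ric}\rangle\le\lambda wR$. Inserting these two inequalities into (1.3), we obtain

$$q\Delta q\ge\lambda|\nabla w|^2-\lambda wR=\lambda q^2-\lambda(1+w)R.\tag{1.4}$$

Consider the tempered function $z=q-\sqrt\lambda(1+w)$. Where $z>0$, (1.4) gives $\Delta q\ge\lambda q-\sqrt\lambda R$, and therefore

$$\Delta z\ge\lambda q-\sqrt\lambda R-\sqrt\lambda(\lambda w-R)\ge\lambda z.$$

By Lemma 1.1, $z\le0$. This is (0.4). ∎

## §2 Proof of Theorems 1 and 2

In this section $\mathcal V=\mathcal V(g)>0$, and we let a scale $r$ tend to infinity. Unless stated otherwise, *all geometric quantities refer to the rescaled metric $r^{-2}g$*, which we again denote by $g$. In particular this applies to $d=d_o$ and to $B(s)$. Constants $C$ are independent of $r$, and all other parameters are fixed before $r\to\infty$.

Fix a smooth function $\beta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[3/2,\infty)$.

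**Lemma 2.1.** *Assume $\mathrm{Ric}\ge0$ and $\mathcal V>0$, and fix $L>0$. For each $r$ there is a smooth function $h$ on $B(L)$ with $\Delta h=n$ and $|\nabla h|\le C$ such that, with $f=\frac12|\nabla h|^2-h$,*

$$\sup_{B(L)}\big|h-\tfrac12d^2\big|+\int_{B(L)}\Big(|\nabla^2h-g|^2+\mathrm{Ric}(\nabla h,\nabla h)+f^2+|\nabla f|^2\Big)\longrightarrow0\quad\text{as }r\to\infty.$$

*Proof.* Replacing $r$ by $Lr$, we may assume $L=1$. Let $\rho=d^2/2$. By Laplacian comparison, $\nu=n-\Delta\rho$ is a nonnegative measure, and

$$\int\tfrac12(25-d^2)_+\,d\nu=\int_{B(5)}\Big(\tfrac n2(25-d^2)-d^2\Big).$$

Since $\mathrm{Vol}\,B(s)\to\mathcal V\omega_ns^n$ for every $s$, the right side tends to $\mathcal V$ times its Euclidean value, which is zero. Thus $\nu(B(4))\to0$.

Solve $\Delta h=n$ on $B(4)$ with $h-\rho\in W^{1,2}_0(B(4))$. The maximum principle gives $h\le8$. For a lower bound, take $p$ with $d(p)=5$. On $B(4)$ we have $1\le d_p\le9$ and $\Delta d_p^{-n}\ge2n\,d_p^{-n-2}$. So $h-9^{n+2}d_p^{-n}$ is superharmonic, and $h\ge-C$. The gradient estimate, applied to the harmonic function $h(x)-n\tau^2/2$ on $B(4)\times(-1,1)\subset M\times\mathbb R$, gives $|\nabla h|\le C$ on $B(3)$.

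Test the equation $-\Delta(\rho-h)=\nu$ against uniformly bounded, compactly supported approximations of $\rho-h$. This gives

$$\int_{B(4)}|\nabla(\rho-h)|^2\le C\nu(B(4))\to0.$$

By the Poincaré inequality, $h-\rho\to0$ in $L^2(B(4))$ as well. The gradient bound and the lower volume bound for balls then give uniform convergence on $B(2)$. Since $\frac12|\nabla\rho|^2=\rho$ almost everywhere, also $f\to0$ in $L^2(B(2))$.

Finally, Bochner's formula and $\Delta h=n$ give

$$\Delta f=|\nabla^2h-g|^2+\mathrm{Ric}(\nabla h,\nabla h),\qquad\nabla f=(\nabla^2h-g)(\nabla h).$$

For large $r$, the function $\varphi=\beta(h)$ on $B(2)$ has compact support, equals $1$ on $B(1)$, and satisfies $|\Delta\varphi|\le C$. Hence $\int\varphi\Delta f=\int f\Delta\varphi\to0$, which gives the remaining assertions. ∎

Now assume the hypotheses of Theorem 2. Let $w$ be the function $w_{r^{-2}}$ of the original metric, which is the function $w_1$ of the rescaled one. Put

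$$W=1+w,\qquad N=N(r)=W(o)\ge1.$$

By (0.3), Proposition 1.1 and Theorem 3 with $\lambda=1$,

$$R=w-\Delta w,\qquad\mathrm{Ric}=\eta-Hw,\qquad|\eta|\le W,\qquad|\nabla w|\le W.\tag{2.1}$$

The last inequality says that $\log W$ is $1$-Lipschitz, so

$$Ne^{-d}\le W\le Ne^{d}.\tag{2.2}$$

Let $\varphi$ equal $1$ on $B(s)$, vanish outside $B(s+\sigma)$, and be linear in $d$ in between. Then (2.1) gives

$$\Big|\int\varphi\,(R-w)\Big|=\Big|\int\langle\nabla\varphi,\nabla w\rangle\Big|\le\frac1\sigma\int_{B(s+\sigma)\setminus B(s)}W.\tag{2.3}$$

Taking $s=2\delta$ and $\sigma=\delta\le1$, we obtain

$$\int_{B(2\delta)}R\le C(n)N\delta^{n-1}.\tag{2.4}$$

We next show that $s^{2-n}\int_{B(s)}R$, suitably smoothed, is independent of $s$ up to an error $o(N)$. By (2.4), it must then be $o(N)$ itself.

**Proposition 2.1.** *For every fixed $L\ge1$, $\displaystyle\int_{B(L)}R=o(N)$ as $r\to\infty$.*

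*Proof.* Take $h$ from Lemma 2.1 on $B(2L)$ and fix $\delta\in(0,1)$. For $a\in[\delta^2,L^2]$ set

$$I(a)=a^{1-m}\int_{B(2L)}\beta(h/a)\,R.$$

For large $r$, all the functions $\beta(h/a)$ have compact support in $B(2L)$. Moreover $\beta(h/L^2)=1$ on $B(L)$, and $\beta(h/\delta^2)$ is supported in $B(2\delta)$. Together with (2.4), this gives

$$\int_{B(L)}R\le L^{n-2}I(L^2),\qquad I(\delta^2)\le C(n)N\delta.\tag{2.5}$$

Write $\psi(s)=\beta(s/a)$. Below, $\psi$ and its derivatives are evaluated at $h$. Then

$$-a^mI'(a)=\int\big((m-1)\psi+h\psi'\big)R.\tag{2.6}$$

The tensor $E=Hh-g$ is closed and trace-free, so $\operatorname{div}E=0$ by (1.1). Also $|E|\le|\nabla^2h-g|$. The Einstein tensor $G=\mathrm{Ric}-\frac12Rg$ is divergence-free and $J$-invariant, and $\Delta h=2m$. Hence

$$\operatorname{div}(G\nabla h)=\langle\mathrm{Ric},E\rangle-(m-1)R,\qquad G(\nabla h,\nabla h)=\mathrm{Ric}(\nabla h,\nabla h)-(h+f)R.\tag{2.7}$$

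Integrating $\operatorname{div}(\psi\,G\nabla h)$ and using (2.6) and (2.7), we find

$$-a^mI'(a)=\int\psi\langle\mathrm{Ric},E\rangle-\int\psi'fR+\int\psi'\,\mathrm{Ric}(\nabla h,\nabla h).\tag{2.8}$$

The last integral tends to zero by Lemma 2.1. In the first two, substitute (2.1) and integrate by parts, using $\operatorname{div}E=0$:

$$\int\psi\langle\mathrm{Ric},E\rangle=\int\psi\langle\eta,E\rangle+\int\psi'E(\nabla h,\nabla w),$$

$$\int\psi'fR=\int\psi'fw+\int\langle\psi'\nabla f+\psi''f\nabla h,\nabla w\rangle.$$

On $B(2L)$, the quantities $w$, $|\nabla w|$ and $|\eta|$ are at most $e^{2L}N$, while $E$, $f$ and $\nabla f$ tend to zero in $L^2$. So both expressions are $o(N)$.

Thus $I'(a)=o(N)$ uniformly for $a\in[\delta^2,L^2]$. By (2.5),

$$\limsup_{r\to\infty}\frac1N\int_{B(L)}R\le C(n)L^{n-2}\delta.$$

Now let $\delta\to0$. ∎

*Proof of Theorem 2.* If $R\equiv0$, then the nonnegative bisectional curvatures all vanish and $g$ is flat. Otherwise choose $o$ with $R(o)>0$. By (0.4) and (0.3) there are constants $c,C>0$ such that

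$$cr\le N(r)\le1+Cr^2.\tag{2.9}$$

In particular $N\to\infty$.

Let $F(j)=\int_{B(j)}W$ for integers $j\ge1$. Taking $s=j$ and $\sigma=1$ in (2.3) gives

$$F(j)-\omega_nj^n\le\int_{B(j)}w\le\int_{B(j+1)}R+F(j+1)-F(j).$$

By Proposition 2.1, it follows that $F(j+1)\ge2F(j)-o(N)$. By (2.2), $F(1)\ge e^{-1}\mathcal V\omega_nN$. So for each fixed $k$,

$$F(k)\ge\big(2^{k-1}e^{-1}\mathcal V\omega_n-o(1)\big)N(r).\tag{2.10}$$

On the other hand, $w_\lambda$ is nonincreasing in $\lambda$. So $W$ is at most the corresponding function at the scale $2r$, and (2.2) at that scale gives $W\le N(2r)e^{d/2}$. Therefore

$$F(k)\le\omega_nk^ne^{k/2}N(2r).\tag{2.11}$$

Comparing (2.10) and (2.11), we get

$$\liminf_{r\to\infty}\frac{N(2r)}{N(r)}\ge\frac{\mathcal V}{2e}\,k^{-n}\Big(\frac2{\sqrt e}\Big)^k\quad\text{for every }k.$$

Since $2>\sqrt e$, the right side is unbounded in $k$. Hence $N(2r)\ge8N(r)$ for all large $r$, which contradicts the upper bound in (2.9). ∎

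*Proof of Theorem 1.* Suppose that $\mathcal V(g(t_0))>0$ for some $t_0$. The metric $g(t_0)$ satisfies (0.2), so it is flat by Theorem 2.

Taking $X=0$ in (0.2) gives $\partial_tR\ge0$, so $R=0$ for $t\le t_0$. For $t\ge t_0$ the curvature is bounded, so $\partial_tR\le\frac12\Delta R+CR$, and the maximum principle again gives $R=0$. Thus every $g(t)$ is flat, contrary to assumption. ∎
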